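\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\title{Exact Bounds for Max Cuts in Dense Triangle-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s conjectured that deleting $n^2/25$ edges suffices to make any $n$-vertex triangle-free graph bipartite. Balogh, Clemen and Lidick\'y proved this for edge densities at least $0.3197$ and at most $0.2486$. For the same densities and all large $n$, we replace $n^2/25$ by the exact maximum. It is $\lfloor n/5\rfloor\lfloor (n+2)/5\rfloor$, except that for $n\equiv2\pmod5$ it is larger by one and no blow-up of $C_5$ attains it. We also prove a linear stability theorem, and we show that the maximum for graphs with $(1/5-\varepsilon)n^2$ edges is $(1/25-\varepsilon/5+\Theta(\varepsilon^{3/2}))n^2$ for small $\varepsilon>0$. The conjecture remains open for the intermediate densities.
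\end{abstract}

\section{Introduction}
How far from bipartite can a triangle-free graph be? Write $D_2(G)$ for the least number of edges whose deletion leaves $G$ bipartite. A \emph{$C_5$-blow-up} consists of disjoint independent sets $A_i$, $i\in\mathbb Z_5$, with all edges between $A_i$ and $A_{i+1}$. It is \emph{balanced} if the class sizes differ by at most one. A blow-up has $D_2=\min_i|A_i||A_{i+1}|$, which equals $n^2/25$ when all classes have size $n/5$.

\begin{conjecture}[Erd\H{o}s~\cite{Erdos}]\label{conj}
Every triangle-free graph $G$ on $n$ vertices satisfies $D_2(G)\le n^2/25$.
\end{conjecture}

Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS} proved the bound $n^2/18$, and verified the conjecture for graphs with at least $n^2/5$ edges. Erd\H{o}s, Gy\H{o}ri and Simonovits~\cite{EGS} showed that no such graph has larger $D_2$ than the best $C_5$-blow-up, and proved a related stability theorem. Flag algebras~\cite{Razborov} led to the following result.

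\begin{theorem}[Balogh, Clemen, Lidick\'y~\cite{BCL}]\label{thm:BCL}
For large $n$, a triangle-free graph $G$ with $n$ vertices and $m$ edges has $D_2(G)\le n^2/23.5$. Moreover, $D_2(G)\le n^2/25$ if
\begin{equation}\label{eq:range}
m\ge0.3197\binom n2\qquad\text{or}\qquad m\le0.2486\binom n2 .
\end{equation}
\end{theorem}

For the other densities, a computer-assisted preprint of Ferudun~\cite{Ferudun} reports the bound $(1/25+2.43\cdot10^{-5})n^2$ and deduces the conjecture for $n\le200$ divisible by five. We do not use that preprint.

We sharpen the second statement of Theorem~\ref{thm:BCL} to an optimal one. Put $\eta=2\cdot10^{-8}$ and
\[
g(n)=\Big\lfloor\frac n5\Big\rfloor\Big\lfloor\frac{n+2}5\Big\rfloor+
\begin{cases}1&\text{if } n\equiv2\pmod 5,\\0&\text{otherwise.}\end{cases}
\]
Unless $5\mid n$, this is smaller than $n^2/25$ by a term linear in $n$.

\begin{theorem}\label{thm:main}
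There is a constant $C$ such that the following holds for large $n$. Let $G$ be a triangle-free graph with $n$ vertices and $m$ edges that satisfies \eqref{eq:range}. Then
\begin{itemize}
\item[(a)] $D_2(G)\le g(n)$,
\item[(b)] $G$ can be turned into a balanced $C_5$-blow-up by adding and deleting at most $C\big(n^2/25-D_2(G)\big)$ edges,
\item[(c)] $D_2(G)\le m/5+85\,\varepsilon^{3/2}n^2$ when $m=(1/5-\varepsilon)n^2$ and $0\le\varepsilon\le\eta$.
\end{itemize}
\end{theorem}

Deleting edges from a balanced blow-up shows that the linear dependence in (b) cannot be improved. The other two parts are sharp as well.

\begin{proposition}\label{prop:sharp}
For every large $n$ there is a triangle-free graph $G$ on $n$ vertices with $n^2/5-O(n)$ edges and $D_2(G)=g(n)$. For every fixed $0<\varepsilon\le\eta$ there are triangle-free graphs $G$ on $n$ vertices with $m=(1/5-\varepsilon+o(1))n^2$ edges and $D_2(G)\ge m/5+\varepsilon^{3/2}n^2/7$.
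\end{proposition}

Every subgraph of a $C_5$-blow-up has $D_2\le m/5$. So just below density $2/5$ these subgraphs are not extremal for their number of edges.

We do not enlarge the range \eqref{eq:range}, and we do not improve the known bounds outside it. For $m\ge(1/5-\eta)n^2$ our proof needs no computer, and its only external ingredient is the following theorem. For smaller $m$ we rely on the flag algebra calculation of~\cite{BCL}, in the form stated in Section~\ref{sec:setup}.

\begin{theorem}[H\"aggkvist~\cite{Haggkvist}]\label{thm:Hag}
An $n$-vertex triangle-free graph with minimum degree greater than $3n/8$ is contained in a $C_5$-blow-up.
\end{theorem}

Theorem~\ref{thm:Hag} is also applied near density $2/5$ in~\cite{BCL}. The count behind our exponent $3/2$ is modelled on stability results for Tur\'an's theorem, where the same exponent appears~\cite{EGS,RS,BCLLP}.

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:high} proves parts (b) and (c). Sections~\ref{sec:one} and~\ref{sec:two} treat graphs that lie in a $C_5$-blow-up after one or two vertices are removed. Section~\ref{sec:exact} reduces part (a) to these graphs, and Section~\ref{sec:constr} proves Proposition~\ref{prop:sharp}.

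\section{Proof of Theorem~\ref{thm:main}}
\subsection{Setup}\label{sec:setup}

The \emph{cost} of a cut is the number of edges inside its two sides, so $D_2(G)$ is the least cost. Consider a vertex partition $(A_i)_{i\in\mathbb Z_5}$, with empty classes allowed. A pair of vertices is \emph{good} if it joins consecutive classes. An edge that is not good is \emph{bad}, and a good pair that is not an edge is \emph{missing}. Let $B_i$ be the cut with
\[
\text{\emph{small side} } A_{i-1}\cup A_{i+2}\qquad\text{and}\qquad\text{\emph{large side} } A_i\cup A_{i+1}\cup A_{i+3}.
\]
The good pairs inside its sides are exactly those between $A_i$ and $A_{i+1}$. Moving $A_{i+1}$ to the other side turns $B_i$ into $B_{i+1}$, and moving $A_i$ turns it into $B_{i-1}$.

Away from density $2/5$ we use the following.

\begin{theorem}[Flag algebra calculation of {\cite[Section 2.1]{BCL}}]\label{thm:flag}
There is $\zeta>0$ such that, for large $n$, every $n$-vertex triangle-free graph $G$ satisfying \eqref{eq:range} and $m\le(1/5-\eta)n^2$ has $D_2(G)\le(1/25-\zeta)n^2$.
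\end{theorem}

In~\cite{BCL} the conclusion is recorded without $\zeta$, so we explain why the calculation gives this form. It covers the densities in \eqref{eq:range} below $2/5-2\cdot10^{-8}$, and it concerns limits of triangle-free graphs. It shows that no limit of such a density satisfies a certain finite list of non-strict inequalities, each saying that a locally defined cut has normalized cost at least $1/25$. If no $\zeta$ existed, a sequence of graphs with $D_2\ge(1/25-o(1))n^2$ would have a subsequence converging to such a limit. We have not repeated the calculation.

For the graphs in Theorem~\ref{thm:flag}, part (a) holds for large $n$, and (b) holds if $C\ge1/\zeta$. From now on we assume $m\ge(1/5-\eta)n^2$, and Theorem~\ref{thm:flag} is not used again.

\subsection{High density range}\label{sec:high}

\begin{lemma}\label{lem:structure}
Let $G$ be triangle-free with $m\ge(1/5-\eta)n^2$ and $D_2(G)=(1/25-\delta)n^2$, where $\delta\le\eta$. Then $\delta\ge0$, and $G$ has a partition with $\beta n^2$ bad edges and $\mu n^2$ missing pairs such that
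\[
\mu\le7\delta,\qquad\beta\le64\mu^{3/2},\qquad\big||A_i|-n/5\big|\le24\delta n\quad\text{for all } i.
\]
\end{lemma}

\begin{proof}
Neighborhoods are independent, so $\sum_{x\in N(v)}\deg(x)\le m-D_2(G)$ for every $v$. Summing over $v$, as in~\cite{EFPS}, gives $\sum_x\deg(x)^2\le n(m-D_2(G))$. Hence
\[
\sum_x\Big(\deg(x)-\frac{2n}5\Big)^2\le n\Big(\frac{4n^2}{25}-\frac{3m}5-D_2(G)\Big)\le1.6\,\eta n^3 .
\]
So at most $8\cdot10^{-5}n$ vertices have degree below $0.38n$. After deleting them, Theorem~\ref{thm:Hag} applies. Choose a partition of $G$ with the fewest bad edges. Then $\beta\le0.38\cdot8\cdot10^{-5}$, and $s:=\delta+\beta\le3.05\cdot10^{-5}$.

The cut $B_i$ shows that
\begin{equation}\label{eq:pair}
e(A_i,A_{i+1})\ge D_2(G)-\beta n^2=(1/25-s)n^2 .
\end{equation}
Some two consecutive classes have at most $2n/5$ vertices in total, so $s\ge0$. Put $a_i=|A_i|/n-1/5$ and $w_i=a_i+a_{i+1}$. By \eqref{eq:pair} and the AM--GM inequality, $w_i\ge2\sqrt{1/25-s}-2/5\ge-6s$. Since $\sum w_i=0$, we get $\sum(w_i+6s)^2\le(30s)^2$, that is, $\sum w_i^2\le720s^2$. Also
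\[
a_i=w_i+w_{i+2}+w_{i+4}=-w_{i+1}-w_{i+3},
\]
so $|a_i|\le18s$. As $a_ia_{i+1}\le w_i^2/4$, the number of good pairs is $(1/5+\sum a_ia_{i+1})n^2\le(1/5+180s^2)n^2$. Comparing this with $m$ and with \eqref{eq:pair} yields
\begin{equation}\label{eq:mu}
\mu\le\beta+\eta+180s^2\le\beta+2\cdot10^{-7}\qquad\text{and}\qquad\mu\le5s+180s^2\le5.1s .
\end{equation}

Every good pair inside a neighborhood is missing. So a vertex $x$ cannot have more than $\sqrt\mu\,n$ neighbors in each of two consecutive classes. The classes in which it has more than this many are therefore among $A_{j-1},A_{j+1}$ for some $j$. Moving $x$ to $A_j$ would leave at most $3\sqrt\mu\,n$ bad edges at $x$. By minimality, every vertex lies in at most $3\sqrt\mu\,n$ bad edges.

If $xy$ is a bad edge, then some class is consecutive to the classes of both $x$ and $y$. It has at least $0.19n$ vertices, none adjacent to both $x$ and $y$. So $x$ or $y$ lies in at least $0.095n$ missing pairs. There are at most $2\mu n/0.095$ such vertices, whence $\beta\le64\mu^{3/2}$.

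By \eqref{eq:mu} we have $\mu\le3.1\cdot10^{-5}$, so $\beta\le0.4\mu$. Using \eqref{eq:mu} again gives $\mu\le3.4\cdot10^{-7}$, so $\beta\le0.04\mu\le0.204s$. Thus $0\le s\le1.3\delta$, and the remaining bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Write $D_2(G)=(1/25-\delta)n^2$. If $\delta>\eta$, then (b) holds for $C\ge1/\eta$. Otherwise Lemma~\ref{lem:structure} turns $G$ into a blow-up with $O(\delta n^2)$ changes. If this blow-up is not balanced, then $24\delta n\ge1$. Moving $O(\delta n)$ vertices then balances it, with $O(\delta n^2)$ further changes.

For (c) we may assume $D_2(G)\ge m/5$, that is, $\delta\le\varepsilon/5$. Averaging \eqref{eq:pair} over $i$ gives
\[
D_2(G)\le\frac m5+\frac45\beta n^2\le\frac m5+\frac45\cdot64\,(1.4\varepsilon)^{3/2}n^2\le\frac m5+85\,\varepsilon^{3/2}n^2 .\qedhere
\]
\end{proof}

\subsection{One exceptional vertex}\label{sec:one}

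Let $G$ be triangle-free, and suppose that $G-z$ has a partition without bad edges. Put
\[
T_i=N(z)\cap A_i,\qquad t_i=|T_i|,\qquad d=\sum_i t_i .
\]
Let $H$ be the graph of good pairs on the vertex set $\bigcup_i T_i$. All its $e(H)=\sum t_it_{i+1}$ edges are missing from $G$. Define
\begin{align*}
\alpha_i&=t_{i-1}+t_{i+2}-t_it_{i+1},\\
h_i&=t_it_{i+1}-t_{i-1}t_i-t_{i+1}t_{i+2}+t_{i+3}.
\end{align*}
With $z$ on the small side, $B_i$ costs at most $|A_i||A_{i+1}|+\alpha_i$. Let $B_i^*$ be obtained from $B_i$ by moving $T_i\cup T_{i+1}$ to the small side and placing $z$ on the large side. Its cost is at most
\begin{multline*}
(|A_i|-t_i)(|A_{i+1}|-t_{i+1})+t_i(|A_{i-1}|-t_{i-1})+t_{i+1}(|A_{i+2}|-t_{i+2})+t_{i+3}\\
=|A_i||A_{i+1}|+h_i+t_i(|A_{i-1}|-|A_{i+1}|)+t_{i+1}(|A_{i+2}|-|A_i|).
\end{multline*}
Note that
\begin{equation}\label{eq:sums}
\sum_i\alpha_i=2d-e(H)\qquad\text{and}\qquad\sum_ih_i=d-e(H).
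\end{equation}

\begin{lemma}\label{lem:one}
In this setting, let $\ell$ be an integer with $v_i:=|A_i|+|A_{i+1}|-\ell\ge0$ for all $i$. If $\sum v_i\le1$, then $D_2(G)\le\lfloor\ell^2/4\rfloor$. If $\sum v_i=2$, then $D_2(G)\le\lfloor\ell^2/4\rfloor+1$.
\end{lemma}

\begin{proof}
Put $E=D_2(G)-\lfloor\ell^2/4\rfloor$. Whenever $v_i=0$, the two cuts above give
\[
E\le\alpha_i\qquad\text{and}\qquad E\le h_i^*:=h_i+v_{i-1}t_i+v_{i+1}t_{i+1}.
\]
Up to rotation there are four cases. In each, the $v_i$ not mentioned are zero.

\emph{Case 1: all $v_i=0$.} If all $t_i\ge1$, then $\sum h_i\le0$ by \eqref{eq:sums}. Otherwise say $t_0=0$. If $t_2t_3=0$, then $h_2\le0$. If not, then $\alpha_2+h_2=t_1(1-t_2)+t_4(1-t_3)\le0$. So $E\le0$.

\emph{Case 2: $v_0=v\in\{1,2\}$.} Suppose $E\ge v$. Then
\begin{equation}\label{eq:case2}
h_2^*+h_3^*=t_0(1-t_4)+t_1(1-t_2)\ge2v .
\end{equation}
So $t_2$ or $t_4$ vanishes, and by symmetry we take $t_4=0$. Now $h_3^*\ge v$ gives $t_1\ge1$, and $h_1^*+h_2^*\ge2v$ reads $(t_1-1)(v-t_0)\ge v$. Hence $t_0<v$, and \eqref{eq:case2} forces $t_2=0$. But then $h_2^*=t_0<v$, a contradiction.

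\emph{Case 3: $v_0=v_1=1$.} Suppose $E\ge2$. From $\alpha_3\ge2$ we get $t_0+t_2\ge2+t_3t_4$. Since
\[
6\le h_2^*+h_3^*+h_4^*=(t_0+t_2)(2-t_1)+t_1-t_3t_4,
\]
it follows that $t_1\le1$. Then $\alpha_2,\alpha_4\ge2$ give $t_4\ge1+t_2t_3$ and $t_3\ge1+t_0t_4$. So $t_3t_4\ge(1+t_0)(1+t_2)>t_0+t_2$, a contradiction.

\emph{Case 4: $v_1=v_3=1$.} Suppose $E\ge2$. The inequality $h_0^*+h_4^*\ge4$ reads
\[
(t_1-1)(t_2-1)+(t_3-1)(t_4-1)\le-2 .
\]
By symmetry we may take the first product to be negative, so $t_1=0$ or $t_2=0$. If $t_1=0$, then $\alpha_4,\alpha_2\ge2$ give $t_3\ge2$ and $t_4\ge2+2t_2$, which makes the left side positive. If $t_2=0$, then $\alpha_0\ge2$ gives $t_4\ge2+t_0t_1$, and then $h_2^*\ge2$ gives $t_0\ge2+t_3$. So $t_0t_4>t_1+t_3$, contradicting $\alpha_4\ge2$.
\end{proof}

\subsection{Two exceptional vertices}\label{sec:two}

\begin{lemma}\label{lem:two}
Let $G$ be triangle-free. Suppose that $G-\{z,z'\}$ has a partition without bad edges whose classes all have size $k$. Then $D_2(G)\le k^2+1$.
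\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:one} for $z$, and add primes for $z'$. Suppose $E:=D_2(G)-k^2\ge2$. Let $G_z$ be obtained from the blow-up with classes $A_i$ by deleting the edges of $H$ and joining $z$ to $\bigcup T_i$. Take any cut of $G_z$, of cost $k^2+f$, and put $z'$ on either side. Then
\begin{equation}\label{eq:extend}
E\le f+\#\{\text{neighbors of $z'$ on its side}\}-\#\{\text{edges of $H'\setminus H$ inside a side}\}.
\end{equation}

If $H'$ has no edge, then $z'$ can be added to a class without creating a bad edge, and Lemma~\ref{lem:one} with $\ell=2k$ gives $E\le1$. So both $H$ and $H'$ have edges. Up to rotation, each of $z,z'$ has one of the following types.
\begin{itemize}
\item Type 2: $t_2,t_3>0$ and $t_1=t_4=0$.
\item Type 3: $t_0,t_1,t_2>0$ and $t_3=t_4=0$. We call the vertex \emph{thin} if $t_1=1$.
\item Type 4: $t_1,t_2,t_3,t_4>0$ and $t_0=0$.
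\item Type 5: all $t_i>0$.
\end{itemize}
For types 3, 4 and 5 the graph $H$ is connected. A vertex of type 2 has no neighbor on the small side of $B_2$, and at most $\max(t_2,t_3)\le t_2t_3$ neighbors on some side of every other $B_i$.

\medskip
\emph{Case 1: $z$ and $z'$ are adjacent.} Then they have no common neighbor. Put
\[
f_i=\min(t_{i-1}+t_{i+2},\ t_i+t_{i+1}+t_{i+3})-t_it_{i+1}\le\alpha_i .
\]
Let $i-j\in\{0,\pm1\}$. By moving at most one of $T_j,T_{j+1}$ in $B_j$, we get a cut that agrees with $B_i$ on $V(H)$ and with $B_j$ on $V(H')$. It has exactly $k^2$ good pairs inside its sides. Placing $z$ and $z'$ optimally and paying one for the edge $zz'$, we obtain $E\le f_i+f'_j+1$. Hence
\begin{equation}\label{eq:shift}
f_i+f'_j\ge1\qquad\text{whenever } i-j\in\{0,\pm1\}.
\end{equation}
We record what each type says about $f$.
\begin{itemize}
\item Type 2 has $f_2=-t_2t_3$ and $\max f\le t_2t_3$, so $\max f+\min f\le0$.
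\item Type 3 has $f_0,f_1\le1$ and $f_2,f_3,f_4\le t_1$. Say $t_0\ge t_2$, and note that $f_0\le t_2-t_0t_1$. If $t_0>t_2$, then $\max f+\min f\le0$. If $t_0=t_2$, then $f_0,f_1\le1-t_1\le0$ and $\max f+\min f\le1$.
\item Type 4 has $f_1+f_3\le t_2(1-t_1)+t_3(1-t_4)\le0$.
\item Type 5 has $\sum f_i\le\sum\alpha_i\le5$, by \eqref{eq:sums} and $t_it_{i+1}\ge t_i+t_{i+1}-1$.
\end{itemize}

Suppose both types are at most 3. By \eqref{eq:shift}, $\min f+\max f'\ge1$ and $\max f+\min f'\ge1$. This forces $\max f+\min f=\max f'+\min f'=1$. So each of $f,f'$ is nonpositive at two consecutive indices, contradicting \eqref{eq:shift}.

Suppose $z$ has type 4 and $z'$ has type at most 3. One of the indices $1,3$ is within distance one of an index minimizing $f'$. There $f\ge1-\min f'\ge\max f'$. At the other index $f\le-\max f'$, contradicting \eqref{eq:shift}.

Suppose both have type 4, so that $f_1+f_3\le0$ and $f'_j+f'_{j+2}\le0$ for some $j$. For every $j$, the indices $1,3$ can be matched with $j,j+2$ at distances at most one. This again contradicts \eqref{eq:shift}.

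Finally, suppose $z'$ has type 5. If $z$ has type 2, sum \eqref{eq:shift} over $(i,j)=(0,0),(2,1),(2,2),(2,3),(4,4)$. This gives $5\le-t_2t_3+5$, which is false. Otherwise use the five cuts $B_i^*$ with $z'$ on the small side, so that $zz'$ is cut. They give $5E\le\sum h_i+\sum\alpha'_i\le d-e(H)+5\le6$, a contradiction.

\medskip
From now on $z$ and $z'$ are not adjacent.

\medskip
\emph{Case 2: one of them, say $z'$, is thin.} Then $H'$ is a star whose center $y$ is the only neighbor of $z'$ in the middle class. If $y\in N(z)$, replace $y$ by $z'$ in that class. The adjacent pair $z,y$ then satisfies the hypothesis of the lemma, and we are done by what was shown above. If $y\notin N(z)$, then $H$ and $H'$ share no edge. Lemma~\ref{lem:one} gives a cut of $G_z$ of cost at most $k^2$. Putting $z'$ on the side of $y$, we get $E\le1$ from \eqref{eq:extend}.

\medskip
\emph{Case 3: one of them, say $z'$, has type 2.} Rotate so that $t'_2t'_3>0$, and reflect so that $t_3\le t_2$. Put $c=\min(t_1+t_4,\ t_0+t_2+t_3)$. The cut $B_2$ gives
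\[
c\ge2+\max(t_2t_3,\ t'_2t'_3)\ge3 .
\]
Adding $z'$ costs at most $t'_2t'_3\le c-2$ in any $B_i$, and at most $t'_2+t'_3\le c-1$ in $B_2^*$. So $\alpha_i\ge4-c$ for all $i$, and $h_2\ge3-c$. The bounds on $\alpha_4$ and $\alpha_1$, with the definition of $c$, give
\begin{equation}\label{eq:type2}
t_4(t_0-1)\le2t_1+t_3-4\qquad\text{and}\qquad t_2(t_1-1)\le2t_0+2t_3-4 .
\end{equation}

Suppose $t_3=0$. If one of $t_0,t_1$ vanishes, then by \eqref{eq:type2} both do, and $H$ has no edge. So both are positive, and then $t_0,t_1\ge2$ by \eqref{eq:type2}. Exchanging $t_0$ with $t_1$ and $t_2$ with $t_4$ preserves $c$, $\alpha_0$ and \eqref{eq:type2}, so we may assume $t_0\ge t_1$. Then $t_4\le1$. If $t_1=2$, then $t_4=0$ and $c\le2$, which is false. So $t_1\ge3$ and $t_2\le t_0-2$. Now $\alpha_0+c\le t_0+t_1-t_0t_1<0$, a contradiction.

Suppose $t_3\ge1$. Then $t_2+t_3\le t_2t_3+1\le c-1$, and hence $t_0\ge1$. From $\alpha_0+\alpha_4\ge8-2c$ we get
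\begin{equation}\label{eq:t0}
(t_0-1)c\le t_2+t_3+2c-8,
\end{equation}
so $t_0\le3$. From $h_2\ge3-c$ we get
\[
t_3c\le t_1t_2+t_3t_4\le t_2t_3+t_0+c-3\le2c-2,
\]
so $t_3=1$. By \eqref{eq:type2}, $t_1\ge2$. The middle inequality above and $c\le t_1+t_4$ give $(t_1-1)(t_2-1)\le t_0-2$. Hence $t_0\in\{2,3\}$ and $t_2+t_3\le t_0$, so $c\le2t_0$. For both values of $t_0$ this contradicts \eqref{eq:t0}.

\medskip
\emph{Case 4: both have type at least 3, and neither is thin.} Say $d\ge d'$. In any cut $z'$ can be added at cost at most $d/2$, so
\begin{equation}\label{eq:half}
\alpha_i,\ h_i\ge2-d/2\qquad\text{for all } i.
\end{equation}
If $z$ has type 3, with $t_0\ge t_2$ and $t_1\ge2$, then $\alpha_0\le-t_0(t_1-1)\le2-t_0-t_1<2-d/2$. So $z$ does not have type 3.

Let $z$ have type 4, with $t_2\ge t_3$. If $t_3=1$, then $\alpha_1+h_2=3-d-(t_1-1)(2t_2-1)$, contrary to \eqref{eq:half}. If $t_3\ge2$, then
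\[
\alpha_2+h_2=4-d-(t_1-1)(t_2-2)-(t_4-1)(t_3-2).
\]
By \eqref{eq:half}, both products vanish and $\alpha_2=2-d/2$. For $t_3=2$ the last equation reads $3(t_1+t_4-t_2)=2$. For $t_3\ge3$ we have $t_1=t_4=1$, and it reads $2t_2t_3=t_2+t_3+2$. Both are impossible.

So $z$ has type 5. We claim that $e(H)\ge3d-11$. We have
\[
e(H)=2d-5+\sum_i(t_i-1)(t_{i+1}-1).
\]
Suppose every index $i$ with $t_i\ge2$ is next to another such index. Then the blow-up with class sizes $t_i-1$ is connected or has no vertices. So the sum is at least $d-6$, as required. Otherwise we may assume $t_0\ge2$, $t_1=t_4=1$ and $t_2\le t_3$. Then $h_1\ge2-d/2$ reads $t_0+2t_2(t_3-1)\le t_2+t_3$. This forces $t_0=2$ and $t_2=t_3=1$, so $e(H)=7=3d-11$. The claim follows, and with it $\sum h_i\le11-2d$.

We now sum \eqref{eq:extend} over the five cuts $B_i^*$. Each good pair outside $H$ lies inside a side in exactly one of them. Each neighbor of $z$ is on the side of $z$ once, and each other vertex of $\bigcup A_i$ is there three times. Let $p$ be the number of common neighbors of $z$ and $z'$.

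If $p\ge2$, always put $z'$ with $z$. As $H'$ is connected, $H'\setminus H$ has at least $d'-p$ edges. So $z'$ contributes at most $p+3(d'-p)-(d'-p)\le2d-2$ in total. If $p\le1$, always put $z'$ opposite to $z$. Now $H'\setminus H$ has at least $d'-1$ edges, and $z'$ contributes at most $4p+2(d'-p)-(d'-1)\le d+3\le2d-2$. Either way $5E\le9$, a contradiction.
\end{proof}

\subsection{The exact bound}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose there are counterexamples $G$ with $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences when convenient. Put $k=\lfloor n/5\rfloor$, $\ell=\lfloor2n/5\rfloor$ and $U=2n-5\ell\in\{0,\dots,4\}$. Then $g(n)=\lfloor\ell^2/4\rfloor$ if $U\le3$, and $g(n)=\lfloor\ell^2/4\rfloor+1$ if $U=4$. The case $U=4$ means $n=5k+2$ and $\ell=2k$.

Lemma~\ref{lem:structure} applies with $\delta=O(1/n)$. It gives a partition with $|A_i|=k+O(1)$ and $O(\sqrt n)$ bad edges. Put $u_i=|A_i|+|A_{i+1}|-\ell$. Then $\sum u_i=U$ and $|A_i||A_{i+1}|=g(n)+ku_i+O(1)$. For $x\in A_i$ let
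\[
\lambda(x)=\frac1k\max\big(|A_{i-1}\setminus N(x)|,\ |A_{i+1}\setminus N(x)|\big),
\]
and extend $\lambda$ additively to sets. The ends of a bad edge have a common consecutive class and no common neighbor, so
\begin{equation}\label{eq:bad}
\lambda(x)+\lambda(y)\ge1-o(1)\qquad\text{for every bad edge } xy.
\end{equation}
Let $S$ be a set of at most five vertices, and let $S_i=S\cap(A_i\cup A_{i+1})$. In $B_i$, put each $x\in S_i$ on the side of the class that attains the maximum in $\lambda(x)$. This cut costs at most $|A_i||A_{i+1}|-k\lambda(S_i)+o(k)$. As $D_2(G)>g(n)$, we get
\begin{equation}\label{eq:loss}
\lambda(S_i)\le u_i+o(1),\qquad\text{and hence}\qquad\lambda(S)\le U/2+o(1).
\end{equation}
In particular, all $u_i\ge0$. We claim that some set $Z$ meets all bad edges and satisfies
\begin{equation}\label{eq:Z}
|Z\cap(A_i\cup A_{i+1})|\le u_i\qquad\text{for all } i.
\end{equation}

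If there is no bad edge, take $Z=\emptyset$. If there are bad edges but no two are disjoint, then they form a star, since $G$ is triangle-free. Let $z$ be its center. If $\lambda(z)\ge0.1$, take $Z=\{z\}$. Otherwise every leaf has $\lambda\ge0.8$, so there are at most two leaves, and we let $Z$ be the set of leaves. In both cases \eqref{eq:Z} follows from \eqref{eq:loss}, because the $u_i$ are integers.

Now let $x_1y_1$ and $x_2y_2$ be disjoint bad edges, and let $S$ be the set of their ends. By \eqref{eq:bad} and \eqref{eq:loss}, we have $U=4$ and $\lambda(S_i)=u_i+o(1)$, and all vertices outside $S$ have $\lambda=o(1)$. Replace the four values of $\lambda$ on $S$ by their limits along a subsequence. Then $\lambda(x_j)+\lambda(y_j)=1$, and we may assume $\lambda(x_j)\ge1/2$. Five cyclically ordered numbers are determined by their consecutive sums, so $\lambda(S\cap A_i)=|A_i|-k$, which is an integer.

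If the four values are not all $1/2$, then $\lambda(x_1)+\lambda(x_2)>1>\lambda(y_1)+\lambda(y_2)$. By \eqref{eq:bad}, the set $Z=\{x_1,x_2\}$ meets all bad edges. By integrality $|Z\cap A_i|\le|A_i|-k$, which gives \eqref{eq:Z}.

If all four values are $1/2$, then all bad edges lie in $S$. Either $S$ lies in one class, or it has two vertices in each of two classes. Choose two vertices of $S$ that do not form a bad edge, taking them from different classes in the second case. The other two vertices form a suitable $Z$.

This choice is impossible only if $S$ meets two classes and all four pairs between them are bad edges. Say these classes are $A_1$ and $A_3$, so $|A_1|=|A_3|=k+1$ and $|A_2|=k$. Every vertex of $A_2$ misses both vertices of $S\cap A_1$ or both vertices of $S\cap A_3$. So it has at most $k-1$ neighbors in one of these classes. In $B_1$, put it on the side of that class. The resulting cut costs at most $k(k-1)+O(\sqrt n)<g(n)$, a contradiction. This proves the claim.

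Summing \eqref{eq:Z} gives $2|Z|\le U\le4$. If $Z=\emptyset$, choose $i$ with $u_i=0$, and note that $B_i$ costs at most $\lfloor\ell^2/4\rfloor$. If $|Z|=1$, then Lemma~\ref{lem:one} applies with $\sum v_i=U-2$. If $|Z|=2$, then $U=4$ and equality holds throughout \eqref{eq:Z}. So all classes of $G-Z$ have size $k$, and Lemma~\ref{lem:two} applies. In every case $D_2(G)\le g(n)$, a contradiction.
\end{proof}

\subsection{Constructions}\label{sec:constr}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $n=5k+r$. For $r=0,1$ take the blow-up with class sizes $(k,k,k,k,k+r)$. For $r=3,4$ take the sizes $(k+1,k,k+1,k,k+r-2)$.

For $r=2$, start from the blow-up with all classes of size $k\ge2$, and add two adjacent vertices $x,y$. Split each of $A_0,A_2$ into two nonempty parts. Join $x$ to the first parts and $y$ to the second parts. This graph is triangle-free.

Fix a cut. Each of the $k^5$ five-cycles of the blow-up has an edge inside a side, and each edge lies in $k^3$ of them. So the blow-up contributes at least $k^2$ to the cost, and more if one of these cycles has two edges inside the sides. If all edges at $x$ and $y$ are cut, then both $A_0$ and $A_2$ meet both sides, and such a cycle exists. Hence $D_2\ge k^2+1$. Equality holds by Lemma~\ref{lem:two}.

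For the second statement, let $q\le p\le a/10$. Start from the blow-up with all classes of size $a$, and write $A_i=W_i\cup P_i^1\cup P_i^2$ with $|P_i^1|=|P_i^2|=p$. For $j=1,2$, delete all edges inside $P^j=\bigcup_iP_i^j$, and add $q$ new vertices with neighborhood $P^j$. The resulting graph $G$ is triangle-free, with $n=5a+2q$ and $m=5a^2-10p^2+10pq$. We claim that
\begin{equation}\label{eq:lower}
D_2(G)\ge a^2-2p^2+3pq=m/5+pq .
\end{equation}

Take an optimal cut that does not separate vertices with equal neighborhoods. The number of pairs $(W_i,W_{i+1})$ inside a side is odd. If it is at least three, the cost is at least $3(0.8a)^2$, and \eqref{eq:lower} holds. So we may assume that the cut agrees with $B_2$ on $\bigcup W_i$. Each vertex of $A_0\cup A_1\cup A_4$ has most of its neighbors in two sets $W_i$ on one side. By optimality, it is placed as in $B_2$.

Thus the cut arises from $B_2$ by moving sets $F_2\subseteq A_2$ and $F_3\subseteq A_3$, and it has $a^2+2|F_2||F_3|$ good pairs inside its sides. Let $\nu$ be the number of $j$ for which both $P_2^j$ and $P_3^j$ are moved. For such $j$, exactly $3p^2$ deleted pairs of $P^j$ lie inside a side, and each new vertex joined to $P^j$ costs at least $p$. For the other $j$ these numbers are $p^2$ and $2p$. Since $|F_2|,|F_3|\ge\nu p$, the cost is at least
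\[
a^2-2p^2+2\nu(\nu-1)p^2+(4-\nu)pq .
\]
This proves \eqref{eq:lower} for $\nu=0,1,2$.

Finally, $n^2/5-m=\frac45q(n-q)+10p(p-q)$. With $p=\sqrt{\varepsilon/30}\,n$, this equals $\varepsilon n^2$ for some real $q$ between $5\varepsilon n/6$ and $\varepsilon n$. Then $pq>0.15\,\varepsilon^{3/2}n^2$. Rounding $a,p,q$ down and adding isolated vertices changes $m$ and $pq$ by $O(n)$.
\end{proof}

\subsection{Concluding Remarks}

Theorem~\ref{thm:main} falls short of Conjecture~\ref{conj}, because it says nothing about edge densities between $0.2486$ and $0.3197$. We expect that $D_2(G)\le g(n)$ holds for all large triangle-free graphs. By Theorem~\ref{thm:main}, this would follow from any bound $D_2(G)\le cn^2$ with $c<1/25$ for those densities.

Some lower bound on $n$ is needed in such a statement. The maximum of $D_2$ over all $n$-vertex triangle-free graphs has been computed for $n\le23$~\cite{OEIS}. For $10\le n\le23$ it equals $g(n)$, including the extra edge at $n=12,17,22$, except that it is $g(n)+1$ for $n=14$ and $n=19$.

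It would also be interesting to find the best coefficient of $\varepsilon^{3/2}$ in Theorem~\ref{thm:main}(c) as $\varepsilon\to0$. Our bounds place it between $1/7$ and $85$.

\end{document}
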